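\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[The kernel of the hyperbolic Radon transform]{On the kernel of the Radon transform on the hyperbolic plane. Compactly supported functions with vanishing line integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Radon transform on the hyperbolic plane is not injective on the space of smooth functions that are absolutely integrable on every geodesic. Its kernel is in fact dense in $C^\infty(\Hy^2)$. This is the hyperbolic counterpart of Zalcman's Euclidean non-uniqueness theorem of 1982. We obtain it by constructing a compactly supported function on $\R^2$ that is smooth and not identically zero outside a Cantor set of length zero, and whose integral over every line converges absolutely and vanishes. We also prove that every continuous function in the kernel vanishes near a dense set of points at infinity. Thus, unlike in the Euclidean plane, there are no real analytic examples.
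\end{abstract}

\maketitle

\section{Introduction}

Our aim in this article is to decide whether a function on the hyperbolic plane $\Hy^2$ is determined by its integrals over geodesics when nothing is assumed beyond the existence of these integrals. Let us call a continuous function $F$ on $\Hy^2$ a \emph{null function} if
\begin{equation}\label{eqnull}
\int_\gamma |F|\dd s<\infty \qquad\text{and}\qquad \int_\gamma F\dd s=0
\end{equation}
for every complete geodesic $\gamma$. The question is whether a null function must vanish identically.

The inversion of line integrals goes back to Radon \cite{Radon}, who considered both the Euclidean and the hyperbolic plane. An integrable function on $\R^2$ is determined by its line integrals. Zalcman \cite{Zalcman} discovered that integrability on each separate line is not enough: he obtained a non-zero entire function satisfying \eqref{eqnull} for all Euclidean lines. An elementary construction was later given by Armitage \cite{Armitage}, and Armitage and Goldstein \cite{AG} found harmonic functions with the same property for the hyperplanes of $\R^n$. The monographs \cite{Helgason1,Helgason2} contain the general theory.

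For $\Hy^2$ the known results are uniqueness theorems. A null function vanishes if it is $O(e^{-d(o,\cdot)})$ \cite{Helgason1}, or if it belongs to $L^p(\Hy^2)$ for some $1\leq p<\infty$ \cite{BR}; see \cite{BC,Kurusa} for inversion formulas and support theorems, and \cite{GGSU,Lehtonen} for variable curvature. All these results impose a global condition at infinity, and the need for such a condition is usually illustrated by the Euclidean examples \cite{IM,Lehtonen}. Estrada and Rubin \cite{ER} determined the kernels of the Euclidean, spherical, and hyperbolic Radon transforms under weighted integrability conditions, and they posed the problem of understanding the Euclidean kernel once the condition is dropped \cite[Sect.\ 3]{ER}. In the hyperbolic case it has not been known, to the best of our knowledge, whether there is any non-zero null function at all.

Our main result (Theorem \ref{thhyperbolic}) states that the smooth null functions form a dense subspace of $C^\infty(\Hy^2)$. This remains true if one also asks that they tend to zero at both ends of every geodesic.

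In the projective model of $\Hy^2$ the geodesics are the chords of a conic. The problem is therefore also a question about the Euclidean Radon transform, namely, whether compact support rules out Zalcman's phenomenon. We prove that it does not (Theorem \ref{thmain}). There are a Cantor set of length zero on a parabola and a function $f$ on $\R^2$, vanishing outside the convex hull of this set, such that $f$ is smooth and not identically zero off the Cantor set and
$$
\int_\ell |f|\dd s<\infty, \qquad \int_\ell f\dd s=0, \qquad \text{for every line } \ell\subset\R^2 .
$$

The constructions in \cite{Armitage,AG,Zalcman} produce holomorphic or harmonic functions, and nothing of this kind can work here. Indeed, our second result (Theorem \ref{thvanishing}) says that, for any null function $F$, every half-plane contains a half-plane on which $F$ vanishes. So the support of $F$ accumulates at a nowhere dense subset of the ideal boundary, and the only real analytic null function is zero. The same holds for the totally geodesic Radon transforms in all dimensions.

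Let us describe the method. We work with functions whose integrals vanish on all chords except those that end in a certain finite union of arcs. By means of approximation theorems of Runge type we shrink these arcs to a Cantor set. The approximation fails only in thin triangles along the boundary, which any fixed chord eventually avoids or on which the functions eventually vanish. The integrals over the chords that end in the Cantor set are corrected along the way, and for this the arcs must be very short compared with the distances between them. The main difficulty is to prove a Runge theorem for such sparse families of arcs. We achieve this by admitting poles at the endpoints of the arcs and by letting their spacing decay exponentially along the boundary.

Several ingredients are known. Combining approximation theorems obtained by duality with a Mittag-Leffler procedure is classical \cite{Malgrange}; see \cite{DV} for its use in showing that a function space is non-trivial. Homogeneous functions with vanishing line integrals are the standard counterexamples to support theorems \cite{Boman,ER,Helgason2}. The moment argument in Lemma \ref{lemmoments} and Theorem \ref{thvanishing} is that of Strichartz's local support theorem \cite{Strichartz}, see also \cite{BQ}.

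The plan of the article is the following. Section \ref{sectbundles} introduces our two building blocks. In Section \ref{sectuc} we prove unique continuation properties of the distributions that annihilate them, and these are turned into approximation theorems in Section \ref{sectrunge}. The function $f$ is constructed in Section \ref{sectconstruction}. The results on hyperbolic spaces are given in Section \ref{secthyperbolic}.

\section{Bundles and fans}\label{sectbundles}

In this section we fix the geometric notation and introduce two families of functions having many vanishing line integrals. All functions and distributions are real. Integrals over segments are taken with respect to Euclidean arc length.

We set
$$
h=h(x,y)=y-x^2,\qquad P_s=(s,s^2),\qquad \Delta=\{(x,y):\ x^2\leq y\leq 1\}.
$$
For $s\neq t$, the line $\ell_{s,t}$ through $P_s$ and $P_t$ has slope $s+t$ and equation $h=(x-s)(t-x)$. For $s<t$, the open half-plane below it is
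$$
H(s,t)=\{h<(x-s)(t-x)\}.
$$
A \emph{chord} is the intersection of $\Delta$ with a line that meets the interior of $\Delta$. A number $s\in[-1,1]$ is an \emph{end} of a line or chord if $P_s$ lies on it. Thus a chord that reaches the interior of the top edge of $\Delta$ has only one end. By convexity, for $-1\leq s<t\leq 1$,
\begin{equation}\label{eqcap}
\text{a chord meets } H(s,t) \text{ if and only if it has an end in } (s,t).
\end{equation}
We identify the non-vertical line $y=mx+c$ with $(m,c)\in\R^2$. For open $U\subseteq(-1,1)$, let $L(U)$ be the set of non-vertical lines that meet $\partial\Delta$ only in points $P_s$ with $s\in U$. This set is open. Note that it includes the tangents at these points and the non-vertical lines that miss $\Delta$.

For $\Phi\in C_c^\infty(\R^2)$ we write
$$
\Phi^\sharp(x,y)=\int_{-\infty}^\infty \partial_c\Phi(m,y-mx)\dd m .
$$
This is a smooth function on $\R^2$ supported by the union of the lines in $\supp\Phi$. Its integral over the segment that goes from $(x_0,y_0)$ to $(x_1,y_1)$ in the unit direction $\theta$ equals
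\begin{equation}\label{eqsegment}
\int_{-\infty}^\infty\frac{\Phi(m,y_1-mx_1)-\Phi(m,y_0-mx_0)}{\theta_2-m\theta_1}\dd m .
\end{equation}
If $\supp\Phi\subset L((-1,1))$, we call $\Phi^\sharp$ a \emph{bundle}. Its \emph{ends} are the ends of the lines in $\supp\Phi$.

Let $a\in(-1,1)$ and put $\tau_a=x+h/(x-a)$, so that $\tau_a=t$ on $\ell_{a,t}\setminus\{P_a\}$. A \emph{right fan} with \emph{vertex} $a$ is a function of the form
$$
g(x,y)=\begin{cases}(x-a)^{-k-2}\beta^{(k+1)}(\tau_a), & x>a,\\ 0,& x\leq a,\end{cases}
$$
where $k\geq0$ and $\beta\in C_c^\infty((a,1))$. It is smooth off $P_a$, and its \emph{ends} are the points of $\supp\beta$. The vertex is not counted as an end. \emph{Left fans} are the mirror images of right fans under $x\mapsto -x$, and we shall use the mirror images of our statements without comment.

Fans are limits of bundles. Fix $\rho\in C_c^\infty((0,1))$ with $\rho\geq0$ and $\int\rho=1$, let $\rho_\eta=\eta^{-1}\rho(\cdot/\eta)$, and set
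\begin{equation}\label{eqPhi}
\Phi_\eta(m,c)=\beta(m-a)\,\rho_\eta^{(k)}(c+ma-a^2).
\end{equation}
For the line $\ell_{s,t}$ we have $c+ma-a^2=(a-s)(t-a)$. Hence, for small $\eta>0$, each line in $\supp\Phi_\eta$ has one end slightly to the left of $a$ and the other one close to $\supp\beta$. A change of variable and integration by parts give
$$
\Phi_\eta^\sharp=\frac{\operatorname{sgn}(x-a)}{(x-a)^{k+2}}\int\beta^{(k+1)}\Big(\tau_a-\frac{u}{x-a}\Big)\rho_\eta(u)\dd u,\qquad x\neq a .
$$
It follows that, as $\eta\to0^+$,
\begin{equation}\label{eqlimit}
\Phi_\eta^\sharp \text{ converges in } C^\infty(\R^2\setminus\{P_a\}), \text{ with limit equal to } g \text{ near } \Delta\setminus\{P_a\}.
\end{equation}

\begin{lemma}\label{lemnull}
Let $g$ be a bundle or a fan.
\begin{itemize}
\item[$(i)$] If no end of the chord $\ell$ is an end of $g$, then $g$ is bounded on $\ell$ and $\int_\ell g=0$.
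\item[$(ii)$] The function $g$ vanishes near each point of $\partial\Delta$ that corresponds neither to its vertex nor to one of its ends. It vanishes on $\Delta\cap\overline{H(s,t)}$ if $[s,t]$ contains none of its ends and $(s,t)$ does not contain its vertex.
\end{itemize}
\end{lemma}
\begin{proof}
For bundles, $(i)$ follows from \eqref{eqsegment}. A fan with vertex $a$ vanishes identically on $\ell$ if $P_a\in\ell$, and otherwise we apply \eqref{eqlimit}. Part $(ii)$ is clear from the position of the lines that carry $g$.
\end{proof}

\section{Unique continuation}\label{sectuc}

We now study distributions that annihilate bundles and fans. For $\mu\in\mathcal{E}'(\R^2)$, let $Z(\mu)$ be the largest open set of non-vertical lines such that $\langle\mu,\Phi^\sharp\rangle=0$ for all $\Phi\in C_c^\infty(Z(\mu))$. In other words, $Z(\mu)$ is the open set where the $c$-derivative of the Radon transform of $\mu$ vanishes. It contains all non-vertical lines that miss $\supp\mu$.

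\begin{lemma}\label{lemmoments}
Let $\mu\in\mathcal{E}'(\R^2)$.
\begin{itemize}
\item[$(i)$] If $J$ is an open interval and $\{m\}\times J\subset Z(\mu)$, then the distribution $\phi\mapsto\langle\mu,x^k\phi(y-mx)\rangle$ is a polynomial of degree at most $k$ on $J$.
\item[$(ii)$] If one line of a connected subset of $Z(\mu)$ misses $\supp\mu$, then so do all of them.
\item[$(iii)$] If $\supp\mu\subseteq\Delta$ and $L((s,t))\subseteq Z(\mu)$, then $\mu=0$ on $H(s,t)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ For $\phi\in C_c^\infty(J)$, the smooth function $m'\mapsto\langle\mu,\phi'(y-m'x)\rangle$ vanishes near $m$. Differentiating $k$ times, we get $\langle\mu,x^k\phi^{(k+1)}(y-mx)\rangle=0$.

$(ii)$ The lines that miss $\supp\mu$ form an open set, so it suffices to show that this set is closed in $Z(\mu)$. Let such lines $(m_n,c_n)$ converge to $\ell=(m,c)\in Z(\mu)$. There is an open interval $J\ni c$ with $\{m_n\}\times J\subset Z(\mu)$ for large $n$. The polynomials from $(i)$ vanish near $c_n$, hence identically. Since polynomials in $x$ are dense, $\mu=0$ on the strip $y-m_nx\in J$. For large $n$ this strip contains $\ell\cap\supp\mu$, which is therefore empty.

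$(iii)$ Apply $(ii)$ to the lines parallel to $\ell_{s,t}$ and below it.
\end{proof}

The next lemma spreads information from one pencil of lines to a neighborhood of it whose size is under control.

\begin{lemma}\label{lemfan}
Let $J=(t-w,t+w)\subseteq(a,1)$ and $0<r\leq t-a$. Suppose that $\nu\in\mathcal{E}'(\{x>a+r\})$ annihilates all right fans with vertex $a$ and ends in $J$. Then $\ell_{s,t}\in Z(\nu)$ whenever $|s-a|(t-a)<rw$.
\end{lemma}
\begin{proof}
We use the coordinates $\xi=1/(x-a)$ and $\tau=\tau_a$ on $\{x>a\}$. The line $(m,c)$ has equation $\tau=u+v\xi$, where $u=m-a$ and $v=c+ma-a^2$. For $\ell_{s,t}$ and $0\leq\xi\leq1/r$,
\begin{equation}\label{eqinside}
|u+v\xi-t|=|a-s|\,|(t-a)\xi-1|<w .
\end{equation}
Let $\Phi$ be supported so close to $\ell_{s,t}$ that $|u+v\xi-t|<w$ persists on its support, and write $\Phi(m,c)=\Psi(u,v)$. A change of variable gives
$$
\Phi^\sharp=\xi^2G(\xi,\tau),\qquad G(\xi,\tau)=\int\partial_u\Psi(\tau-v\xi,v)\dd v .
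$$
The function $G$ is smooth on $[0,1/r]\times\R$ and vanishes there for $\tau$ outside a compact subset of $J$. Moreover, $\int G(\xi,\tau)\tau^j\dd\tau$ is a polynomial in $\xi$ of degree less than $j$ (it is zero for $j=0$).

Let $G_n=\sum_{k\leq n}\xi^k\gamma_k(\tau)$ be the $n$th Bernstein polynomial of $G$ with respect to $\xi\in[0,1/r]$. Then $G_n\to G$ uniformly together with all derivatives \cite{Lorentz}, and $\gamma_k\in C_c^\infty(J)$. The Bernstein operators do not raise the degree of a polynomial, so $\int\gamma_k(\tau)\tau^j\dd\tau=0$ for $j\leq k$. Hence $\gamma_k=\beta_k^{(k+1)}$ with $\beta_k\in C_c^\infty(J)$, that is, $\xi^2G_n$ is a sum of fans with ends in $J$. Thus $\langle\nu,\Phi^\sharp\rangle=0$.
\end{proof}

In the rest of this section, $\chi=\chi_{a,r}$ is a smooth function of $x$ that vanishes near $(-\infty,a+r]$ and equals $1$ on $[a+2r,\infty)$.

\begin{lemma}\label{lemfill}
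Let $a\in(-1,1)$, $(t-w,t+w)\subseteq(-1,1)$, $2w\leq|t-a|\leq D$, and $0<\eta\leq D|t-a|$. Suppose that $\supp\mu\subseteq\Delta$, that $\mu=0$ on $\{|x-a|<\eta/D,\ h<\eta\}$, and that $\ell_{a,u}\in Z(\mu)$ for $|u-t|<w$. Then
$$
\ell_{s,t}\in Z(\mu)\qquad\text{for } |s-a|<\frac{\eta w}{4D^2}.
$$
\end{lemma}
\begin{proof}
We may assume $t>a$. Put $r=\eta/(4D)$ and $\nu=\chi\mu$, and note that $|s-a|<rw/D\leq r/2$. At the points of $\Delta\cap\{x\leq a+2r\}$ lying on $\ell_{s,t}$ or on one of the $\ell_{a,u}$, we have $|x-a|\leq 2r$ and $h\leq\frac52r\cdot\frac32D<\eta$. So these lines miss $\supp(\mu-\nu)$, and they belong to $Z(\mu)$ if and only if they belong to $Z(\nu)$. By \eqref{eqlimit}, $\nu$ annihilates the fans with vertex $a$ and ends in $(t-w,t+w)$. Now apply Lemma \ref{lemfan}.
\end{proof}

We finally determine the structure of an annihilator near the vertex of a fan. A \emph{pencil measure} at $a$ is a measure of the form $\phi\mapsto\int(\int_\ell\phi)\dd\sigma(\ell)$, where $\sigma$ is a compactly supported finite signed measure on the set of chords issuing from $P_a$. Its \emph{chords} are those in $\supp\sigma$.

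\begin{lemma}\label{lemend}
Let $U\subseteq(-1,1)\setminus\{a\}$ be an open set containing $(a-\lambda,a)$ and $J=(t-2w,t+2w)$, where $J\subseteq(a,t^*)$, $t^*\leq1$, $0<r\leq t-a$, and $2\lambda\leq rw$. Let $\mu$ be a distribution supported in $\Delta$ that is a measure near $P_a$. Suppose that
\begin{itemize}
\item[$(a)$] $L(U)\subseteq Z(\mu)$,
\item[$(b)$] $\mu=0$ on $H(a,t^*)\cap\{x<a+3r\}$,
\item[$(c)$] $\chi\mu$ annihilates the right fans with vertex $a$ and ends in $J$.
\end{itemize}
Then, on the neighborhood $V=H(a-\lambda,t+\lambda)\cap\{x<a+r\}$ of $P_a$, the distribution $\mu$ is the sum of a point mass at $P_a$ and a pencil measure at $a$ whose chords have no end in $U$.
\end{lemma}
\begin{proof}
Let $q=h-(x-a)(t-x)$ be the height above $\ell_{a,t}$. The line $\ell_{a-z,t+z}$ has equation $q=z(t-a+z)$. Since $\lambda\leq w$, for $0<z<\lambda$ this line belongs to $Z(\mu)$ by $(a)$, and to $Z(\chi\mu)$ by $(c)$ and Lemma \ref{lemfan}. It therefore belongs to $Z(\mu_0)$, where $\mu_0=(1-\chi)\mu$. By Lemma \ref{lemmoments}$(i)$, the distribution $\phi\mapsto\langle\mu_0,(x-a)^k\phi(q)\rangle$ is a polynomial $\omega_k$ of degree at most $k$ on $(0,q_0)$, where $q_0=\lambda(t-a+\lambda)$.

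On $\supp\mu_0$ we have $q\geq(a-x)(t-a)$ if $x\leq a$ and, by $(b)$, $q\geq(x-a)(t^*-t)$ if $x>a$. So $|x-a|\leq Cq$ there, and
$$
\int_0^\varepsilon|\omega_k(q)|\dd q\leq(C\varepsilon)^k|\mu_0|(\{0<q<\varepsilon\})=o(\varepsilon^k),\qquad\varepsilon\to0^+ .
$$
Consequently $\omega_k$ is a multiple of $q^k$. With $v=(x-a)/q$, this means that $\langle\mu_0,v^k\phi(q)\rangle$ is a multiple of $\int\phi$ for each $k$. By the density of polynomials, $\mu_0=\sigma(v)\otimes{\rm d}q$ on the strip $0<q<q_0$, for a compactly supported distribution $\sigma$. Testing near $q=0$, we see that $\sigma$ is a measure. For $v\in\supp\sigma$, the part of the corresponding ray that lies in the strip is contained in $\Delta$, so it is the initial part of a chord. As $\mu=\mu_0$ on $V$ and $\supp\mu_0\cap\{q\leq0\}\subseteq\{P_a\}$, we obtain the representation. We now regard $\sigma$ as a measure on chords, normalized with respect to arc length.

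It remains to exclude ends in $U$. Let $\beta\in C_c^\infty(U)$ be supported on one side of $a$. Define $\Phi_\eta$ by \eqref{eqPhi} with $k=0$, replacing $\rho$ by $\rho(-\,\cdot)$ if $\supp\beta$ lies to the left of $a$. In both cases $\supp\Phi_\eta\subset L(U)$ for small $\eta$. The functions $\eta\Phi_\eta^\sharp$ vanish at $P_a$, are annihilated by $\mu$, and tend to $0$ in $C^\infty(\R^2\setminus\{P_a\})$. Hence $\int(\int_\ell\eta\Phi_\eta^\sharp)\dd\sigma(\ell)\to0$. By \eqref{eqsegment}, the inner integral is zero for the chords that reach the top edge. For the chord from $P_a$ to $P_u$, with direction $\theta$, it equals
$$
\frac1{\theta_1}\int\beta(s+u-a)\,\rho\Big(\frac{(a-s)(u-a)}{\eta}\Big)\frac{{\rm d}s}{a-s}\longrightarrow\frac{\beta(u)}{\theta_1}\int\frac{\rho(z)}{|z|}\dd z ,
$$
uniformly on $\supp\sigma$. Since $\beta$ is arbitrary, $\sigma$ vanishes on the open set of chords with an end in $U$.
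\end{proof}

\section{Approximation theorems of Runge type}\label{sectrunge}

This section provides the two operations that will be iterated in Section \ref{sectconstruction}. The first one moves the ends of a fan. The second one replaces an interval of ends by a sparse family of short intervals.

For compact $S\subseteq\Delta$ and an integer $M\geq1$, we consider the seminorm
$$
\|g\|_{S,M}=\sup_S|g|+\max_{|\alpha|\leq M}\ \sup_{S\cap\{h\geq1/M\}}|\partial^\alpha g| .
$$
A linear functional on $C^\infty(\R^2)$ that is continuous for this seminorm is a distribution supported in $S$, and it is a finite measure on $\{h<1/M\}$. A right fan $g$ with vertex $a$ is said to be \emph{hidden from} $S$ if there are $r>0$ and $t^*\leq 1$, larger than all ends of $g$, such that $S$ misses $H(a,t^*)\cap\{x<a+3r\}$. In that case $\|g-\chi_{a,r}g\|_{S,M}=0$. We may thus identify $g$ with the smooth function $\chi_{a,r}g$ when applying the Hahn--Banach theorem. In particular, $g$ is bounded on $S$.

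\subsection{Moving the ends of a fan}

\begin{proposition}\label{propmove}
Let $U\subseteq(-1,1)\setminus\{a\}$ be an open set containing an interval $(a',a)$. Let $g$ be a right fan with vertex $a$ and ends in $U$ that is hidden from $S$, with $t^*$ as above. Let $J\subseteq U\cap(a,t^*)$ be a non-empty open interval. Then $g$ is a limit, for $\|\cdot\|_{S,M}$, of sums of a bundle with ends in $U$ and right fans with vertex $a$ and ends in $J$.
\end{proposition}
\begin{proof}
Let $\mu$ be a continuous functional annihilating these sums. By Lemma \ref{lemend}, with small $r$ and $\lambda$, we can subtract from $\mu$ a point mass at $P_a$ and a pencil measure, whose chords have no end in $U$, so that the remainder $\mu'$ vanishes near $P_a$. The two subtracted measures are carried by a set where $g=0$. By Lemma \ref{lemnull} they annihilate all bundles with ends in $U$, and hence so does $\mu'$. Then \eqref{eqlimit} gives $\langle\mu,g\rangle=\langle\mu',g\rangle=0$, and the Hahn--Banach theorem applies.
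\end{proof}

\subsection{Combs}
For the remainder of this section we fix an open set $O\subseteq(-1,1)$ and numbers $A<A_1<B_1<B$ such that, with $I=(A,B)$,
$$
O\cap I=I\setminus\{A_1,B_1\}.
$$
We call $(A_1,B_1)$ the \emph{core} of $I$, and $(A,A_1)$ and $(B_1,B)$ its \emph{margins}. Set
$$
w=\tfrac18\min(A_1-A,B-B_1),\qquad t_-=A_1-3w,\qquad t_+=B_1+3w,
$$
and $J_\pm=(t_\pm-2w,t_\pm+2w)$. Given $K\geq16/w^2$ and a positive integer $N$, put
$$
\kappa=\frac{w}{4K},\qquad d=\frac{\kappa}{1200},\qquad \Lambda=\frac1{5d}\log\frac{600}{\kappa},\qquad \delta(x)=\frac{e^{\Lambda B_1}-e^{\Lambda A_1}}{\Lambda N}\,e^{-\Lambda x}.
$$
Divide $[A_1,B_1]$ into $N$ closed \emph{cells} on which $e^{\Lambda x}$ has equal increments. Let $x_j$ be the midpoint and $\delta_j$ the length of the $j$th cell. By the mean value theorem, $\delta_j$ is a value of $\delta$ on this cell. So, for fixed $K$ and $N\to\infty$, we have $\delta\to0$ uniformly on $[-1,1]$, and $\delta(x)/\delta_j\to1$ uniformly for $|x-x_j|\leq 2\delta_j$.

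The $j$th \emph{tooth} is the open interval with midpoint $x_j$ and length $\delta_j/K$. The \emph{slots} are the components of the complement of the closed teeth in the core. Let $O'$ be obtained from $O$ by replacing the core by the union of the teeth. For a slot $(a,b)$ we define
$$
\Sigma(a,b)=H(a,B_1+6w)\cap H(A_1-6w,b),
$$
and we let $\Sigma$ be the union of these sets. The part of $\Sigma(a,b)$ in $\Delta$ is a curvilinear triangle over the slot, on which $h\leq2(b-a)$.

For large $N$, every $x\in(A_1-w,B_1+w)$ has a companion $x'$ with
\begin{equation}\label{eqcompanion}
|x'-x|<\delta(x),\qquad (x'-\kappa\delta(x),\,x'+\kappa\delta(x))\subseteq O' .
\end{equation}
Indeed, we take $x'=x_j$ if $x$ is in the $j$th cell, and otherwise we move $x$ away from the core by $\delta(x)/2$.

The following lemma is the reason for the exponential spacing.

\begin{lemma}\label{lemcomb}
Let $K$ and a compact set $\mathcal{L}\subset L(O)$ be given, and let $N$ be large enough. Suppose that $\supp\mu\subseteq\Delta$, that $L(O')\subseteq Z(\mu)$, and that $\mu$ vanishes on the layer
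\begin{equation}\label{eqlayer}
\{A_1-w<x<B_1+w,\ h<\kappa\delta(x)\}.
\end{equation}
Then $\mu=0$ on $H(A,B)$ and $\mathcal{L}\subset Z(\mu)$.
\end{lemma}
\begin{proof}
We first show that $\mu=0$ on $H(z,z+10d)$ for $z=B_1,B_1-3d,B_1-6d,\dots$, as long as $z\geq A_1-5d$. For $z=B_1$ this follows from Lemma \ref{lemmoments}$(iii)$. Assume it for some $z\geq A_1-2d$, and let $s\in[z-3d,z+d]$ and $t\in[z+6d,z+8d]$, with companions $s'$ and $t'$.

We apply Lemma \ref{lemfill} with $(a,t,w,D,\eta)$ replaced by $(t',s',\kappa\delta(s),12d,d^2)$. Its vanishing hypothesis holds because $\mu=0$ on $H(z,z+10d)$, and the required lines lie in $L(O')$. Since
$$
|t-t'|<\delta(t)\leq e^{-5\Lambda d}\delta(s)<\kappa\delta(s)/576,
$$
we obtain $\ell_{s',t}\in Z(\mu)$. As this holds for all $t\in[z+6d,z+8d]$, we can apply Lemma \ref{lemfill} again, now with $(s',z+7d,d,12d,\kappa\delta(s)/2)$. This time the vanishing hypothesis comes from \eqref{eqlayer}. Since
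$$
|s-s'|<\delta(s)<\kappa\delta(s)/(1152d),
$$
we get $\ell_{s,z+7d}\in Z(\mu)$ for all $s\in[z-3d,z+d]$. For $z+d\leq s<z+7d$, the line $\ell_{s,z+7d}$ misses $\supp\mu$ by the induction hypothesis. Lemma \ref{lemmoments}$(ii)$ extends this to $s\geq z-3d$. Thus $\mu=0$ on $H(z-3d,z+7d)$, which completes the induction.

In particular, $\mu=0$ on $\{A_1-d<x<B_1+d,\ h<d^2\}$, a set that does not depend on $N$. Let $C$ consist of $t_+$ and of those ends of lines in $\mathcal{L}$ that are not in the core. This is a compact subset of $O\setminus[A_1,B_1]$; let $4w'$ be its distance to the complement of that set. For $s\in[A_1,B_1]$ and $t\in C$, Lemma \ref{lemfill} with $(s',t,w',2,\min(d^2,w'))$ shows that
\begin{equation}\label{eqfar}
\ell_{s,t}\in Z(\mu),
\end{equation}
provided that $N$ is large. So $Z(\mu)$ contains the lines $\ell_{s,t_+}$ with $A<s<t_+$, as well as the lines with one end in each margin. Together they form a connected set, they cover $\Delta\cap H(A,B)$, and some of them miss $\supp\mu$. Hence $\mu=0$ on $H(A,B)$.

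Finally, consider a line in $\mathcal{L}$. If it has no end in the core, it belongs to $L(O')$. If all its ends are in the core, it misses $\supp\mu$. The remaining case is \eqref{eqfar}.
\end{proof}

Let $\Gamma$ be the union of $\{P_{A_1},P_{B_1}\}$ and the chords $[P_p,P_a]$, where $(p,a)$ runs over the teeth. We come to our main approximation result.

\begin{proposition}\label{proprunge}
Let $K$, $M$, and a bundle $\Phi^\sharp$ with ends in $O$ be given, and let $N$ be large enough. Let $g=\Phi^\sharp+\psi$, where $\psi\in C_c^\infty(H(A,B))$ may depend on $N$. Suppose that $g=0$ on $\Gamma$, and that $\int_\ell g=0$ for every chord $\ell$ that issues from an endpoint of a slot and has no other end in $I\cup O$. Then $g$ is a limit, for $\|\cdot\|_{\Delta\setminus\Sigma,M}$, of sums of
\begin{itemize}
\item a bundle with ends in $O'$,
\item right fans with vertices at left endpoints of slots and ends in $J_+$,
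\item left fans with vertices at right endpoints of slots and ends in $J_-$.
\end{itemize}
These fans are hidden from $\Delta\setminus\Sigma$.
\end{proposition}
\begin{proof}
Let $(a,b)$ be a slot, with $a$ in the $j$th cell. Put $\lambda=\delta_j/K$, $r=w\delta_j/8$, and $t^*=B_1+6w$. Then $2\lambda\leq rw$ and $(a-\lambda,a)\subseteq O'$. We have
\begin{equation}\label{eqincl}
\Delta\cap H(a-\lambda,t^*)\cap\{x<a+3r\}\subseteq H(A_1-6w,b).
\end{equation}
Indeed, on the left-hand side $h<8r=w\delta_j$, while $(x-A_1+6w)(b-x)\geq5w(b-a-3r)\geq2w\delta_j$. This shows that the fans are hidden.

Let $\mu$ be a continuous functional annihilating all the sums in the statement. We must prove that $\langle\mu,g\rangle=0$. By \eqref{eqincl} and Lemma \ref{lemend}, on
$$
V_a=H(a-\lambda,t_++\lambda)\cap\{x<a+r\}
$$
the distribution $\mu$ is the sum of a point mass and a pencil measure at $a$ whose chords have no end in $O'$. The mirror statement holds on a neighborhood $V_b$ of $P_b$.

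\emph{Step 1: the chords of the pencil measures.} The initial parts of these chords lie in $\supp\mu$, so they have no end in $(a,t^*)$. If $a=A_1$, they thus have no second end in $I$. Otherwise $a$ is the right endpoint of a tooth $(p,a)$, and a second end in $I$ must belong to $[A_1,p]$. Consider the open triangle
$$
\Theta=\big(H(p,t_++\lambda)\cap H(t_--\lambda,a)\big)\setminus\overline{H(p,a)}\subseteq V_a\cap V_p .
$$
On $\Theta$ the finite measure $\mu$ is homogeneous of degree $-1$ about both $P_a$ and $P_p$. Subtracting the two Euler identities, we see that $\mu$ depends only on the distance $u$ to $\ell_{p,a}$. Homogeneity then makes it a multiple of $1/u$. Since $1/u$ is not integrable on $\Theta$, we get $\mu=0$ there. A chord from $P_a$ with second end in $[A_1,p)$ starts out in $\Theta$, so it does not occur. We conclude that the only chord with a second end in $I$ that can occur is $[P_p,P_a]$.

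\emph{Step 2: removing the pencil measures.} For each endpoint $a$ of a slot, let $\pi_a$ be the part of the pencil measure at $a$ that is carried by the chords with no second end in $I$. Let $\mu_\Gamma$ be the restriction of $\mu$ to $\Gamma$. It is a combination of point masses at endpoints of slots and of arc lengths on the chords in $\Gamma$. The measures $\pi_a$ and $\mu_\Gamma$ annihilate $g$ by hypothesis, and they annihilate the bundles with ends in $O'$ by Lemma \ref{lemnull}. Set
$$
\mu'=\mu-\mu_\Gamma-\sum_a\pi_a .
$$
Then $L(O')\subseteq Z(\mu')$ and $\langle\mu,g\rangle=\langle\mu',g\rangle$. By \eqref{eqcap} and \eqref{eqincl}, the chords of $\pi_{a'}$ miss $V_a$ when $a'\neq a$, and all of them miss $\Sigma$, $H(A,A_1)$, and $H(B_1,B)$. Hence $\mu'$ vanishes on every $V_a$ and on $\Sigma$. By Lemma \ref{lemmoments}$(iii)$, it also vanishes on $H(A,A_1)$ and $H(B_1,B)$.

\emph{Step 3: the layer.} These sets cover \eqref{eqlayer} when $N$ is large. Indeed, in the notation of the first paragraph, $V_a\cup\Sigma(a,b)$ contains all points with
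$$
a-\lambda/2\leq x\leq(a+b)/2,\qquad h<w\lambda,
$$
and $w\lambda\geq\kappa\delta(x)$ for such $x$. Together with the mirror statement, this takes care of the core and of an adjacent interval of length $\lambda/2$ in each margin. For $A_1-w<x\leq A_1-\lambda/2$, the set $H(A,A_1)$ contains the points with $h<7w(A_1-x)$. The inequality $7w(A_1-x)\geq\kappa\delta(x)$ holds at both ends of this range, and hence throughout it because $\delta$ is convex. The right margin is treated in the same way.

Lemma \ref{lemcomb}, with $\mathcal{L}=\supp\Phi$, now gives $\langle\mu',\psi\rangle=\langle\mu',\Phi^\sharp\rangle=0$.
\end{proof}

\subsection{Correction of the integrals}
Since the teeth are far apart, we can also cancel the integrals over the chords that end in them. The point is that the cost on each chord is controlled by the error on that same chord. For a chord $\ell$ we write
$$
|g|_\ell=\int_\ell|g|+\sup_\ell h|g| .
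$$
Note that $|g|_\ell\leq3\sup_\ell|g|$.

\begin{proposition}\label{propcorrect}
Let $f$ be a sum of a bundle and finitely many fans, all with ends in $O$. Suppose that no fan has its vertex or an end in $[A_1,B_1]$. Let $\varepsilon>0$ and $M\geq1$. Then one can choose $K$ and $N$, and a function $\tilde f$ that is the sum of the fans of $f$ and of a bundle and fans as in Proposition \ref{proprunge}, such that:
\begin{itemize}
\item[$(i)$] The teeth have total length less than $\varepsilon$, and $h<1/M$ on $\Delta\cap\Sigma$.
\item[$(ii)$] $|\partial^\alpha(\tilde f-f)|\leq\varepsilon$ on $\Delta\cap\{h\geq1/M\}$ for $|\alpha|\leq M$.
\item[$(iii)$] Let $\ell$ be a chord that misses $\Sigma$ and has at most one end in $I$. If $\ell$ has no end in the core, then $|\tilde f-f|_\ell\leq\varepsilon$. If it has an end in the core, then
$$
\Big|\int_\ell\tilde f\Big|\leq\varepsilon,\qquad |\tilde f-f|_\ell\leq18\Big|\int_\ell f\Big|+\varepsilon .
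$$
\end{itemize}
\end{proposition}
\begin{proof}
The function $f$ is smooth near the arc $\{P_s: A_1\leq s\leq B_1\}$ and vanishes near its two endpoints. Let $\psi_0=-\vartheta f$, where $0\leq\vartheta\leq1$ is a smooth cut-off function that equals $1$ near this arc. If its support is close enough to the arc, then $\psi_0\in C_c^\infty(H(A_1,B_1)\cap\{h<1/M\})$ and $|\psi_0|_\ell\leq\varepsilon/40$ for all chords $\ell$. Here we use that the part of a chord where $h<\eta$ has length $O(\sqrt\eta)$. Put $f_0=f+\psi_0$.

For $s\in[A_1,B_1]$ and a unit vector $\theta$ pointing from $P_s$ into $\Delta$, let $\ell(s,\theta)$ be the corresponding chord. Fix a smooth function $0\leq\zeta(s,\theta)\leq1$ that equals $1$ if $\ell(s,\theta)$ has no second end in $I$, and that vanishes if it has a second end in $[A_1-w,B_1+w]$ or if $\theta$ does not point into $\Delta$. Define
$$
e(s,\theta)=\zeta(s,\theta)\int_{\ell(s,\theta)}f_0 .
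$$
This function is smooth. Indeed, by Lemma \ref{lemnull}, $f_0$ vanishes near the top edge of $\Delta$, and a fan contributes nothing when the second end is close to its vertex. In what follows, the $O$-constants depend only on $e$ and $w$.

Fix $\varrho\in C_c^\infty((1,2))$ with $0\leq\varrho\leq2$ and $\int\varrho=1$. For $s\in(-1,1)$, $r>0$, and a smooth function $u$ on the unit circle, define $\Psi=\Psi[s,r,u]$ by
$$
\Psi(P_s+v\theta)=-r^{-1}\varrho(v/r)\,u(\theta),\qquad v\geq0 .
$$
Its integral over the ray from $P_s$ in the direction $\theta$ is $-u(\theta)$. On $\Delta\cap\supp\Psi$ we have $h\leq5r$, so that for every chord $\ell$
\begin{equation}\label{eqcost}
|\Psi|_\ell\leq18\sup\{|u(\theta)|:\ P_s+v\theta\in\ell\text{ for some }v\in(r,2r)\}.
\end{equation}

For the $j$th tooth, put $r_j=w\delta_j/4$ and $\psi_j=\Psi[x_j,r_j,e(x_j,\cdot)]$. This function is supported in
$$
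W_j=H(x_j-\delta_j/4,B)\cap H(A,x_j+\delta_j/4)\subseteq H(A,B),
$$
because $P_{x_j}$ is at distance at least $2w\delta_j/\sqrt5>2r_j$ from the two bounding lines. By \eqref{eqcap}, a chord with at most one end in $I$ meets $W_j$ only if it has an end within $\delta_j/4$ of $x_j$. If $s$ is in the closure of the tooth, then $|P_s-P_{x_j}|=O(r_j/K)$. Rescaling by $r_j$, we find that the integral of $\psi_j$ over the ray from $P_s$ in the direction $\theta$ equals
$$
-e(s,\theta)+u_s(\theta),\qquad\text{with } u_s \text{ smooth and } u_s=O(1/K).
$$
Moreover, \eqref{eqcost} gives $|\psi_j|_{\ell(s,\theta)}\leq18|e(s,\theta)|+O(1/K)$.

At the endpoints of the tooth $(p,a)$ we remove the error $u_s$ exactly, by adding $\Psi[a,r,\zeta(a,\cdot)u_a]$ and $\Psi[p,r,\zeta(p,\cdot)u_p]$. We take $r$ so small that their supports lie in $W_j\cap H(p,B)$ and $W_j\cap H(A,a)$, respectively. Then neither of them meets a chord that issues from the other endpoint and has no second end in $I$. By \eqref{eqcost}, both are $O(1/K)$ in every seminorm $|\cdot|_\ell$.

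Let $\psi$ be the sum of $\psi_0$, all the $\psi_j$, and these additional terms. We first choose $K$ large and then $N$ large. Then $(i)$ holds and $\psi$ is supported in $H(A,B)\cap\{h<1/M\}$. A chord that misses $\Sigma$ has no end in a slot. So the above estimates give $(iii)$ with $f+\psi$ in place of $\tilde f$ and $\varepsilon/2$ in place of $\varepsilon$.

It remains to apply Proposition \ref{proprunge} to $g=\Phi^\sharp+\psi$, where $\Phi^\sharp$ is the bundle of $f$. By Lemma \ref{lemnull}, the fans of $f$ vanish on $\Gamma$ and have integral zero on the chords occurring there. We may therefore check the hypotheses for $f+\psi$ instead of $g$. For large $N$, the function $f_0$ vanishes on $\Gamma$. So do the $\psi_j$, as the chord over the $j$th tooth is within distance $r_j$ of $P_{x_j}$, and so do the additional terms, because of the factor $\zeta$. The integrals over the chords from endpoints of teeth vanish by construction. On the chords from $P_{A_1}$ or $P_{B_1}$ with no other end in $I\cup O$, we have $\psi=0$, and the integral of $f$ is zero by Lemma \ref{lemnull}. We obtain $\tilde f$ with $\|\tilde f-f-\psi\|_{\Delta\setminus\Sigma,M}\leq\varepsilon/6$, which yields $(ii)$ and $(iii)$.
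\end{proof}

\section{Compactly supported functions with vanishing line integrals}\label{sectconstruction}

We can now run a Mittag-Leffler procedure that alternates between Propositions \ref{propmove} and \ref{propcorrect}.

\begin{theorem}\label{thmain}
Let $\varphi\in C^\infty(\operatorname{int}\Delta)$, let $Q\subset\operatorname{int}\Delta$ be compact, and let $M\geq1$ and $\varepsilon>0$. There are a Cantor set $E\subset[-1,1]$ of measure zero and a function $f:\R^2\to\R$ such that:
\begin{itemize}
\item[$(i)$] $f$ is smooth outside $\{P_s:s\in E\}$ and vanishes outside the convex hull of this set,
\item[$(ii)$] $|\partial^\alpha(f-\varphi)|\leq\varepsilon$ on $Q$ for $|\alpha|\leq M$,
\item[$(iii)$] $\int_\ell|f|<\infty$ and $\int_\ell f=0$ for every line $\ell$,
\item[$(iv)$] $hf$ tends to zero at both endpoints of every chord.
\end{itemize}
\end{theorem}
\begin{proof}
Increasing $M$, we may assume that $h\geq1/M$ on $Q$.

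\emph{Step 1: the induction.} We construct open sets $O_n$, compact sets $S_n\subseteq\Delta$, and functions $f_n$. Each $O_n$ is a finite union of open intervals with disjoint closures, and $\pm1\in\overline{O_n}$. The components of $[-1,1]\setminus\overline{O_n}$ are called its \emph{gaps}. We require:
\begin{itemize}
\item[$(*)$] $f_n$ is a sum of a bundle and finitely many fans, all with ends in $O_n$. The fans are hidden from $S_n$. The vertex of each right (left) fan is the left (right) endpoint of a gap.
\end{itemize}
Let $O_1=(-1,1)$ and $S_1=\Delta$. By Lemma \ref{lemmoments}$(iii)$ and the Hahn--Banach theorem, bundles are dense in $C^\infty(\operatorname{int}\Delta)$. We take for $f_1$ a bundle that satisfies $(ii)$ with $\varepsilon/2$.

The passage from $n$ to $n+1$, which we call the $n$th round, consists of finitely many operations. We number the operations of all rounds consecutively by $q=1,2,\dots$. The $q$th operation changes a function $g_q$ into $g_{q+1}$, where $g_1=f_1$, and it uses the parameters $\varepsilon_q=2^{-q-1}\varepsilon$ and $M+q$.

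To start the $n$th round, choose $0<r_n<1/(M+n)$ smaller than the lengths of all components and gaps of $O_n$. In each component choose a core containing all the ends of the bundle and fans of $f_n$ that lie in this component. We can do so with margins of total length less than $r_n$. Let $U$ be the union of all cores and margins.

The first operation of the round applies Proposition \ref{propmove} to each fan of $f_n$. For a right fan whose vertex is the left endpoint of the gap $(a,b)$, we take as $J$ the margin adjacent to $b$; left fans are treated symmetrically. We arrange that
\begin{equation}\label{eqmove}
\|g_{q+1}-g_q\|_{S_n,M+q}\leq\varepsilon_q/3 .
\end{equation}
Now all ends lie in $U$, and those of the fans lie in margins.

The other operations apply Proposition \ref{propcorrect} to the components $I$ of $O_n$, one after another. We begin with $O=U$ and replace $O$ by $O'$ each time. The hypotheses persist, because the new fans have their vertices in the component just treated and their ends in its margins.

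Let $f_{n+1}$ be the resulting function and let $O_{n+1}$ be the union of all margins and teeth. Its gaps are the gaps of $O_n$ and the new slots. Let $S_{n+1}$ be obtained from $\Delta$ by removing the sets $\Sigma$ of this round and, for each gap $(a,b)$ of $O_n$, the two sets
\begin{equation}\label{eqsectors}
H(a,b+r_n)\cap H(a-r_n,a+r_n),\qquad H(a-r_n,b)\cap H(b-r_n,b+r_n).
\end{equation}
Since the margins are shorter than $r_n$, condition $(*)$ holds for $n+1$. Also, $S_{n+1}$ contains $\Delta\cap\{h\geq1/(M+n)\}$.

\emph{Step 2: the limit.} The measure of $O_n$ tends to zero, and every component splits in each round. Hence $E=\bigcap_n\overline{O_n}$ is a Cantor set of measure zero. By \eqref{eqmove} and Proposition \ref{propcorrect}$(ii)$, the $g_q$ converge with all derivatives, uniformly on $\Delta\cap\{h\geq\eta\}$ for every $\eta>0$. Let $f$ be their limit on $\Delta\cap\{h>0\}$ and zero elsewhere. Then $(ii)$ holds. Each $g_q$ vanishes near the top edge of $\Delta$, so $f$ is smooth on $\{h>0\}$. If $(a,b)$ is a gap, then $f_n=0$ on $\Delta\cap\overline{H(a,b)}$ for large $n$, by Lemma \ref{lemnull}. Thus $f=0$ on $\overline{H(a,b)}$, and $(i)$ follows.

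It remains to prove $(iii)$ and $(iv)$ for a chord $\ell$ that is not contained in $\overline{H(a,b)}$ for any gap $(a,b)$. We fix such a chord.

\emph{Step 3: $\ell\subseteq S_n$ for all large $n$.} By \eqref{eqcap}, if $\ell$ meets a set $\Sigma$ of the $n$th round, then it has an end in a slot of this round or two ends in one component of $O_n$. The former happens in at most two rounds, since all slots are disjoint. The latter is impossible for large $n$.

Suppose next that $\ell$ meets the first set in \eqref{eqsectors}. Then it has an end $s\in(a-r_n,a+r_n)$ and an end $t\in(a,b+r_n)$. If $s>a$, then $s$ lies in a gap and within $r_n$ of its endpoint, which cannot happen for large $n$. If $s\leq a$, then $s<t$ and $b-a>t-s-2r_n$, which leaves only finitely many gaps for large $n$. Were one of them to occur for infinitely many $n$, we would get $s=a$ and $t\leq b$, contrary to the choice of $\ell$. The second set in \eqref{eqsectors} is symmetric.

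\emph{Step 4: convergence on $\ell$.} Consider only rounds so late that $\ell\subseteq S_n\cap S_{n+1}$ and no component of $O_n$ contains two ends of $\ell$. In these rounds all $g_q$ are bounded on $\ell$; write $d_q=\int_\ell g_q$. By \eqref{eqmove} and Proposition \ref{propcorrect}$(iii)$, each operation satisfies either $|g_{q+1}-g_q|_\ell\leq\varepsilon_q$ or
\begin{equation}\label{eqreset}
|d_{q+1}|\leq\varepsilon_q,\qquad|g_{q+1}-g_q|_\ell\leq18|d_q|+\varepsilon_q .
\end{equation}
In both cases,
$$
|g_{q+1}-g_q|_\ell+18|d_{q+1}|\leq18|d_q|+19\varepsilon_q .
$$
Summing over $q$, we obtain $\sum_q|g_{q+1}-g_q|_\ell<\infty$. Therefore $g_q\to f$ in $L^1(\ell)$ and $hg_q\to hf$ uniformly on $\ell$. This proves $(iv)$ and shows that $\int_\ell|f|<\infty$ and $d_q\to\int_\ell f$.

Finally, if $\ell$ has no end in a core of the $n$th round, then $\int_\ell f_n=0$ by Lemma \ref{lemnull}. If it has such an end, then \eqref{eqreset} holds for an operation of this round. So a subsequence of $(d_q)$ tends to zero, and $\int_\ell f=0$.
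\end{proof}

\section{The kernel of the Radon transform on hyperbolic spaces}\label{secthyperbolic}

In this final section we transfer Theorem \ref{thmain} to the hyperbolic plane, and we then show that some vanishing near the ideal boundary is unavoidable.

\begin{theorem}\label{thhyperbolic}
The smooth null functions on $\Hy^2$ that tend to zero at both ends of every geodesic form a dense subspace of $C^\infty(\Hy^2)$.
\end{theorem}
\begin{proof}
The domain $\{h>0\}$ is projectively equivalent to a disc. With its Cayley--Klein metric it is a model of $\Hy^2$ whose geodesics are its intersections with lines. The hyperbolic length element is $|t-s|\dd x/(2h)$ on $\ell_{s,t}$ and ${\rm d}y/(2h)$ on vertical lines. So, on each geodesic, it is a constant multiple of Euclidean arc length divided by $h$. Hence, if $f$ is as in Theorem \ref{thmain}, then $F=hf$ is a smooth null function tending to zero at both ends of every geodesic. These functions approximate any given smooth function on compact subsets of $\operatorname{int}\Delta$. The latter set is a hyperbolic half-plane, and every compact subset of $\Hy^2$ can be moved into it by an isometry.
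\end{proof}

\begin{theorem}\label{thvanishing}
Let $1\leq k<n$. Suppose that $F\in C(\Hy^n)$ is absolutely integrable, with integral zero, on every complete totally geodesic submanifold of dimension $k$. Then every open half-space contains an open half-space on which $F=0$. In particular, $F=0$ if $F$ is real analytic.
\end{theorem}
\begin{proof}
We use the Klein model in the unit ball $\mathbb{B}\subset\R^n$. On each affine $k$-plane, hyperbolic volume is a constant multiple of $(1-|z|^2)^{-(k+1)/2}$ times Euclidean volume. Thus $f=(1-|z|^2)^{-(k+1)/2}F$, extended by zero, is integrable with integral zero on every affine $k$-plane $\pi$.

Let $H$ be an open Euclidean half-space that meets $\mathbb{B}$. The planes $\pi$ that meet $\mathbb{B}$ and satisfy $\pi\cap\overline{\mathbb{B}}\subset H$ form a non-empty open set. By Fatou's lemma, $\pi\mapsto\int_\pi|f|$ is lower semicontinuous, so by Baire's theorem it is bounded near some $\pi_0$ in this set. Integrating over the small translates of $\pi_0$, we find that $f$ is integrable near a point of $\pi_0\cap\partial\mathbb{B}$. After a rotation, we may thus assume that $f$ is integrable on a cap $\mathbb{B}\cap\{z_n>1-2\varepsilon\}$ contained in $H$.

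Write $z=(z',z_n)$. For $\phi\in C_c^\infty((1-\varepsilon,\infty))$ and small $m\in\R^{n-1}$, Fubini's theorem gives
$$
\int f(z)\,\phi(z_n-m\cdot z')\dd z=0,
$$
because the second factor is constant on each plane of a family of parallel $k$-planes. Differentiating at $m=0$, we see that every moment $\int f(z',z_n)z'^{\alpha}\dd z'$ is almost everywhere equal to a polynomial for $z_n>1-\varepsilon$. These polynomials vanish for $z_n>1$, hence identically. Therefore $f=0$ for $z_n>1-\varepsilon$.
\end{proof}

\begin{remark}
A non-zero function as in Theorem \ref{thmain} cannot belong to $L^1(\R^2)$, and our proof gives no control on its size in the triangles $\Sigma(a,b)$. We do not know whether a non-zero null function on $\Hy^2$ can decay exponentially along every geodesic, with constants depending on the geodesic. We also leave open whether Theorem \ref{thhyperbolic} has an analogue in $\Hy^n$ for $n\geq3$.
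\end{remark}

\end{document}
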